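\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}[1]{\mathbf{e}_{#1}}
\newcommand{\inc}[1]{\mathbf{i}_{#1}}

\begin{document}

\title[Word Length of Random Walks on HNN Extensions]{A Short Proof of the Limit Theorems for the Word Length of Random Walks on HNN Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilch showed that generalised word lengths of transient random walks on HNN extensions over finite subgroups obey a law of large numbers and a central limit theorem, with drift and variance depending real-analytically on the step distribution. We give a short, elementary proof of these results, including the formulas for drift and variance. A single recursive inequality shows both that regeneration times exist and that their increments have exponential tails.
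\end{abstract}

\maketitle

\section{Introduction}

Let $G_0$ be a finitely generated group and $\varphi:A\to B$ an isomorphism between two finite subgroups of $G_0$. Adjoining a letter $t$ subject to $at=t\varphi(a)$, $a\in A$, produces the \textit{HNN extension} $G$ of \citet{hnn}. Give non-negative weights to the letters in $G_0\cup\{t,t^{-1}\}$, and let $\ell(g)$ be the total weight of the normal form of $g\in G$. Let $(X_n)_{n\in\N_0}$ be a transient random walk on $G$ whose steps are $t$, $t^{-1}$ and finitely many generators of $G_0$. For weights of polynomial growth, \citet{gilch19} proved that $\ell(X_n)/n$ tends to a constant $\lambda_\ell$, the \textit{rate of escape w.r.t.\ $\ell$}. He also proved that the fluctuations are Gaussian, and that $\lambda_\ell$ and the variance are real-analytic in the step probabilities. Since $\ell$ need not be subadditive, even the first statement is not covered by the subadditive ergodic theorem. The purpose of this article is to prove all of them in a simpler way.

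We recall some context. HNN extensions and amalgams over finite subgroups account for all finitely generated groups with more than one end (\citealp{stallings}), and \citet{woess89} described the boundary behaviour of random walks on them. Cutting a trajectory at the \textit{exit times}, when a further letter becomes permanent, is a technique used by \citet{nw} on trees and by \citet{gilch07,gilch08} on free products and regular languages. It is usually combined with generating functions, which also underlie the recent work of \citet{gilch25} and \citet{go} on free products of graphs. For word metrics, \citet{gouezel} proved analyticity on hyperbolic groups by spectral methods, and \citet{ms} proved central limit theorems on acylindrically hyperbolic groups by deviation inequalities.

Closest to our argument are \citet{gilch19} and the renewal theory of \citet{hmm} for surface groups; the latter authors remark that their method extends to groups with infinitely many ends. In both papers the limit theorems follow once the trajectory is cut into i.i.d.\ blocks whose durations have exponential tails, and the work lies in getting there. Gilch proves that certain escape probabilities are positive, estimates the radii of convergence of several generating functions and shows convergence to a boundary. He then proves that an exit time chain is irreducible and positive recurrent, and finally bounds the regeneration times. Ha\"issinsky, Mathieu and M\"uller derive a positive probability of staying in a cone from convergence to the boundary and the support of the harmonic measure. They then analyse an alternating sequence of stopping times. Both papers invoke the spectral characterisation of non-amenability.

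We replace these steps by the inequality (\ref{eq:recursion}). From any position, a prescribed word of bounded length creates a candidate for a regeneration time and then carries the walk at least $m$ steps beyond it. To spoil the candidate, the walk must be in a given set of $|B|$ points after $j\geq m$ further steps. This has probability $O(\rho^j)$ with $\rho<1$, so for large $m$ a union bound and an induction give the exponential tail. The Markov property is used at deterministic times only. Positivity of the escape probability, stabilisation of prefixes and positive recurrence all become consequences.

The remaining ideas are borrowed. Making repeated attempts to regenerate is familiar from \citet{sz} and \citet{hmm}. The bound $O(\rho^j)$ comes from a weak form of the estimate of \citet{kesten} for free groups, which we prove in a few lines. The random times are those of \citet{gilch19}, so that we recover his formulas. The passage from i.i.d.\ blocks to the limit theorems and to analyticity follows \citet{hmm} and \citet{gilch19}. We use no result of these papers. We quote only textbook facts: normal forms and Britton's lemma, the classical limit theorems for i.i.d.\ sums, and the excursion formula for invariant measures.

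Section \ref{sec:setting} fixes the notation and states the results. Section \ref{sec:key} contains the key estimate, and Section \ref{sec:blocks} deduces the block decomposition. Sections \ref{sec:drift}, \ref{sec:clt} and \ref{sec:analytic} treat the rate of escape, the central limit theorem and analyticity.

\section{HNN Extensions, Random Walks and Length Functions}
\label{sec:setting}

\subsection{Normal Forms}
Let $e_0$ be the identity of $G_0$. Fix sets $X$ and $Y$ of representatives for $G_0/A$ and $G_0/B$, both containing $e_0$. Every $g\in G$ has a unique \textit{normal form}
\begin{equation}\label{eq:nf}
g=g_1t_1\dots g_kt_kg_{k+1},\qquad k\geq 0,
\end{equation}
in which $g_it_i\in Xt\cup Yt^{-1}$ for $i\leq k$, $g_{k+1}\in G_0$, and the triples $te_0t^{-1}$ and $t^{-1}e_0t$ do not occur. \textit{Britton's lemma} states that a product as in (\ref{eq:nf}), with $k\geq1$ and arbitrary $g_i\in G_0$, is non-trivial unless it contains some $t^{-1}at$, $a\in A$, or some $tbt^{-1}$, $b\in B$. For both facts see \citet[Section IV.2]{ls}.

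We call $|g|_t:=k$ the \textit{level} of $g$ and put $[g]:=g_1t_1\dots g_kt_k$. Phrases such as ``$g$ ends in $te_0$'' refer to the normal form. Right multiplication by an element of $G_0$ changes only the last letter. If $g_{k+1}=xa=yb$ with $x\in X$, $a\in A$, $y\in Y$, $b\in B$, then
\begin{equation}\label{eq:rule}
gt=[g]\,x\,t\,\varphi(a),\qquad gt^{-1}=[g]\,y\,t^{-1}\varphi^{-1}(b).
\end{equation}
These are normal forms unless a forbidden triple has appeared. In that case the triple is deleted and its two neighbours are multiplied in $G_0$.

Let $S_0$ be a finite set generating $G_0$ as a semigroup, and let $S:=S_0\cup\{t,t^{-1}\}$. A \textit{path} is a sequence $(x_n)$ in $G$ whose \textit{steps} $x_{n-1}^{-1}x_n$ lie in $S$. Two facts can be read off from (\ref{eq:rule}).
\begin{itemize}
\item[(N1)] A step changes the level by at most $1$. After a step which raises the level, the last two letters form an element of $tB\cup t^{-1}A$.
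\item[(N2)] Let a path start at $g$ as in (\ref{eq:nf}), with $k\geq1$. Until the first step to a level below $k$, the prefix $[g]$ is unchanged. The letters behind this prefix, and whether and when such a step occurs, depend only on $t_k$, $g_{k+1}$ and the steps. If $t_k=t$, then this step starts in $[g]B$.
\end{itemize}

\subsection{Random Walks}
Let $\mu_0$ be a probability measure with support $S_0$, let $\alpha,p\in(0,1)$, and set
$$
\mu:=\alpha\mu_0+(1-\alpha)\bigl(p\,\delta_t+(1-p)\,\delta_{t^{-1}}\bigr),\qquad \mu_{\min}:=\min_{s\in S}\mu(s).
$$
Under $\P_g$ the random walk is $X_n=g\zeta_1\dots\zeta_n$, where the $\zeta_i$ are i.i.d.\ with law $\mu$. We write $\P$ if $g$ is the identity.

Let $\psi:G\to\Z$ be the homomorphism with $\psi(t)=1$ which vanishes on $G_0$. If $A=B=G_0$, its kernel is the finite group $G_0$, so the walk is recurrent for $p=\frac12$. We exclude this case. The setting is symmetric under exchanging $(t,A,X,\varphi,p)$ with $(t^{-1},B,Y,\varphi^{-1},1-p)$. If $A=B=G_0$ and $p<\frac12$, we perform this exchange before making the definitions below. As $|A|=|B|<\infty$, every transient walk then falls under one of the cases
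$$
\text{(I)}\quad A\neq G_0\text{ and }B\neq G_0,\qquad\qquad
\text{(II)}\quad A=B=G_0\text{ and }p>\tfrac12 .
$$

\subsection{Length Functions}
Let $\ell:G_0\cup\{t,t^{-1}\}\to[0,\infty)$. The weight $\ell(w)$ of a word $w$ is the sum of the weights of its letters, and the weight of an element of $G$ is that of its normal form. Let $|g_0|$ be the least number of factors from $S_0$ needed to write $g_0\in G_0$, with $|e_0|=0$. We assume throughout that $\ell$ has \textit{polynomial growth}: there are $C>0$ and $\kappa\in\N$ with $\ell(g_0)\leq C(1+|g_0|)^\kappa$ for all $g_0\in G_0$. We call $\ell$ \textit{degenerate} if it vanishes on all of $X\cup Y\cup\{t,t^{-1}\}$ in case (I), or on $\{e_0,t\}$ in case (II).

\begin{lemma}\label{lem:growth}
There is a constant $C_1$ with the following property. If $g$ ends in $te_0$, and a path of at most $n$ steps leads from $g$ to $g'$ without going below level $|g|_t$, then $|\ell(g')-\ell(g)|\leq C_1n^{\kappa+1}$.
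\end{lemma}
\begin{proof}
Let $K:=\max\{|h| : h\in S_0\cup A\cup B\}$. The sum of $|\cdot|$ over the $G_0$-letters behind $[g]$ is initially $0$, and by (\ref{eq:rule}) each step increases it by at most $2K$. So $g'$ consists of $[g]$ and at most $2n+1$ further letters, each of weight $O(n^\kappa)$.
\end{proof}

\subsection{Main Results}
The \textit{exit times} of a path $(X_n)_{n\in\N_0}$ are
$$
\e{k}:=\inf\{n\geq0 : |X_j|_t\geq k\text{ for all }j\geq n\},\qquad k\geq0.
$$
If $k\geq 1$ and $\e{k}<\infty$, let $\inc{k}:=\e{k}-\e{k-1}$, and let $\W_k$ be the word formed by the last three letters of $X_{\e{k}}$. The \textit{regeneration times} $T_0<T_1<\dots$ are those $\e{k}$ for which $(\W_k,\inc{k})$ equals $s_0:=(e_0te_0,1)$. Note that if $\W_k=g_kt_kh$, then $\ell([X_{\e{k}}])-\ell([X_{\e{k-1}}])=\ell(g_kt_k)$ is a function of $\W_k$.

The following statements comprise the four main theorems of \citet[Section 2.4]{gilch19}. They hold for every transient walk and every $\ell$ as above.

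\begin{theorem}\label{thm:drift}
All $\e{k}$ and $T_i$ are almost surely finite, and $(\W_k,\inc{k})_{k\in\N}$ is a Markov chain with a unique invariant probability measure $\pi$. Almost surely,
$$
\lambda_\ell:=\lim_{n\to\infty}\frac{\ell(X_n)}{n}
=\frac{\E[\ell(X_{T_1})-\ell(X_{T_0})]}{\E[T_1-T_0]}
=\frac{\E_\pi\bigl[\ell([X_{\e{2}}])-\ell([X_{\e{1}}])\bigr]}{\E_\pi[\e{2}-\e{1}]},
$$
where $\E_\pi$ refers to the stationary chain and all expectations are finite. Moreover, $\lambda_\ell>0$ if and only if $\ell$ is non-degenerate.
\end{theorem}

\begin{theorem}\label{thm:clt}
As $n\to\infty$,
$$
\frac{\ell(X_n)-n\lambda_\ell}{\sqrt n}\xrightarrow{\mathcal D}N(0,\sigma^2),\qquad
\sigma^2=\frac{\E\bigl[\bigl(\ell(X_{T_1})-\ell(X_{T_0})-(T_1-T_0)\lambda_\ell\bigr)^2\bigr]}{\E[T_1-T_0]}<\infty.
$$
If $\ell$ is non-degenerate, then $\sigma^2>0$.
\end{theorem}

\begin{theorem}\label{thm:analytic}
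Fix $S_0$ and $\ell$. Then $\lambda_\ell$ and $\sigma^2$ are real-analytic functions of $(\mu_0,\alpha,p)$ on the set of all parameters with $\mathrm{supp}(\mu_0)=S_0$ and $\alpha,p\in(0,1)$ for which the walk is transient.
\end{theorem}

\begin{remark}
Two provisos have been made explicit here. Positivity of $\lambda_\ell$ fails for degenerate $\ell$. Also, if $A=B=G_0$ and $p<\frac12$, the state $s_0$ occurs only after $t$ and $t^{-1}$ have been exchanged.
\end{remark}

\section{A Recursive Inequality}
\label{sec:key}

In case (I) put $G^+:=G$ and fix $c\in G_0\setminus(A\cup B)$. Such a $c$ exists because no group is the union of two proper subgroups. In case (II) put $G^+:=\{g:\psi(g)\geq0\}$ and $c:=e_0$.

\begin{lemma}\label{lem:decay}
There are $C_2>0$ and $\rho\in(0,1)$ such that
$$
\P[X_n\in t^{-k}B]\leq C_2\,\rho^n\qquad\text{for all }k,n\geq0.
$$
Moreover, almost surely $X_n\in G^+$ for all large $n$.
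\end{lemma}
\begin{proof}
In case (II), Markov's inequality with $\vartheta:=\sqrt{(1-p)/p}<1$ gives
$$
\P[\psi(X_n)\leq0]\leq\E\bigl[\vartheta^{\psi(X_n)}\bigr]=\bigl(\alpha+2(1-\alpha)\sqrt{p(1-p)}\bigr)^n.
$$
This decays exponentially, and both claims follow.

In case (I), the elements $u:=t$ and $v:=ctc^{-1}$ freely generate a free group, by Britton's lemma. Hence the graph on $G$ which joins $g$ to $gu^{\pm1}$ and $gv^{\pm1}$ is a disjoint union of $4$-regular trees. Let $Q$ be its adjacency operator on $L^2(G)$. Choose a root in each tree and sum the inequality
$$
2|f(g)f(g')|\leq\tfrac12|f(g)|^2+2|f(g')|^2
$$
over all pairs of a vertex $g$ and a child $g'$. This gives $|\langle Qf,f\rangle|\leq\frac72\|f\|^2$, so $\|Q\|\leq\frac72$ by self-adjointness.

Let $Pf(g):=\sum_{s}\mu(s)f(gs)$. Each of $u^{\pm1}=cc^{-1}t^{\pm1}$ and $v^{\pm1}$ is a product of exactly $r:=|c|+|c^{-1}|+1$ elements of $S$. With $\delta:=\mu_{\min}^r$, the operator $P^r-\delta Q$ is therefore a non-negative combination of translations of total mass $1-4\delta$. Thus $\|P^r\|\leq1-\delta/2$, and $\P[X_n=g]\leq\|P^n\|\leq(1-\delta/2)^{\lfloor n/r\rfloor}$ for all $g\in G$. Now sum over the $|B|$ points of $t^{-k}B$.
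\end{proof}

Call a time $n\geq2$ \textit{good} for a path if
$$
X_{n-2}\text{ ends in }te_0,\qquad \zeta_{n-1}=\zeta_n=t,\qquad |X_j|_t\geq|X_n|_t\ \text{ for all }j\geq n.
$$
With $k:=|X_n|_t$ we then have $\e{k-1}=n-1$, $\e{k}=n$ and $\W_k=e_0te_0$. So \textit{every good time is a regeneration time}. For $n\in\Z$, let $U_n$ be the set of paths which stay in $G^+$ forever and have no good time $\leq n$, and put
$$
a_n:=\sup_{g\in G^+}\P_g[U_n].
$$

\begin{proposition}\label{prop:key}
There are $N\in\N$ and $z>1$ such that $a_n\leq z^{N-n}$ for all $n\in\Z$.
\end{proposition}
\begin{proof}
Choose $M$ such that each element of the finite set $tB\cup ctB$ is a product of at most $M$ elements of $S$. Choose $m\geq1$ with $C_2\sum_{j\geq m}\rho^{j/2}\leq\frac12$. Put $N:=M+m+2$ and $\varepsilon:=\mu_{\min}^N$, and choose $z\in(1,\rho^{-1/2}]$ with $z^N(1-\varepsilon/2)\leq1$. The claim is trivial for $n\leq N$. Let $n>N$, assume the claim for all smaller indices, and fix $g\in G^+$.

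By (\ref{eq:rule}), at least one of $gt$ and $gct$ has level $|g|_t+1$ and ends in $tb$ for some $b\in B$. Multiplying by $b^{-1}$, we find $h\in tB\cup ctB$ such that $gh$ ends in $te_0$. Fix a way of writing $h$ as a product of $d\leq M$ elements of $S$. Let $E$ be the event that the walk first makes these $d$ steps and then $N-d$ steps equal to $t$. Then $q:=\P_g[E]\geq\varepsilon$, and on $E$ we have
$$
X_{d+2}=g':=ght^2,\qquad X_N=g't^k,\quad\text{where } k:=N-d-2\geq m.
$$
On $E\cap U_n$ the time $d+2$ is not good, so after time $N$ the walk goes below level $|g'|_t$. By (N2) there is some $j\geq 0$ with $X_{N+j}\in g'B$, that is, with $X_N^{-1}X_{N+j}\in t^{-k}B$. By (N1), $j\geq k\geq m$.

Removing the first $i$ steps from a path in $U_n$ leaves a path in $U_{n-i}$. We apply the Markov property at time $N$ on the complement of $E$, and at times $N$ and $N+j$ on $E$. A union bound over $j$ and Lemma \ref{lem:decay} give
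\begin{equation}\label{eq:recursion}
\P_g[U_n]\leq(1-q)\,a_{n-N}+q\sum_{j\geq m}C_2\,\rho^j\,a_{n-N-j}.
\end{equation}
By the induction hypothesis, the right hand side is at most
\[
z^{2N-n}\Bigl(1-q+q\,C_2\sum_{j\geq m}(\rho z)^j\Bigr)\leq z^{2N-n}\Bigl(1-\frac q2\Bigr)\leq z^{N-n}.\qedhere
\]
\end{proof}

\section{Regeneration of the Random Walk}
\label{sec:blocks}

For $s\in tB\cup t^{-1}A$ let $\xi(s):=\P_s[X_n\notin G_0\text{ for all }n]$. If $\xi(s)>0$, let $\Q_s$ be $\P_s$ conditioned on avoiding $G_0$. A \textit{history} is an event of positive $\P$-probability of the form
$$
H=[\e{k}=n,\ X_0=x_0,\dots,X_n=x_n],\qquad k\geq1.
$$
By (N1) we can write $x_n=ws$, where $s\in tB\cup t^{-1}A$ consists of the last two letters of $x_n$. We call $s$ the \textit{type} of $H$.

\begin{lemma}\label{lem:split}
On $H$ the pairs $(\W_j,\inc{j})$, $j\leq k$, are constant. We have $\xi(s)>0$, and given $H$ the path $X'_i:=w^{-1}X_{n+i}$ has law $\Q_s$. On $H$, the pairs $(\W_j,\inc{j})$ with $j>k$ are, in order, the pairs of $X'$ with index $>1$.
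\end{lemma}
\begin{proof}
On $H$ we have $\e{j}=1+\max\{i<n:|x_i|_t<j\}$ for $1\leq j\leq k$, which gives the first claim. Since $|x_{n-1}|_t=k-1$, the event $H$ says that the walk follows $x_0,\dots,x_n$ and afterwards never goes below level $k$. By (N2), the second condition means that $X'$ avoids $G_0$. So the Markov property at time $n$ gives the second claim. Again by (N2), the letters of $X_{n+i}$ behind $[x_n]$ are those of $X'_i$ behind $[s]$, which gives the third.
\end{proof}

Consider a path which starts at $t$, avoids $G_0$ and has a regeneration time. Its \textit{first block} is the sequence of its steps up to the first regeneration time. Let $\mathcal W$ be the set of all first blocks of such paths. This is a set of finite words over $S$, and its definition does not involve the values of $\mu$. For $\omega=(\omega_1,\dots,\omega_n)\in\mathcal W$ put $|\omega|:=n$ and $\mu^\omega:=\mu(\omega_1)\cdots\mu(\omega_n)$.

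\begin{proposition}\label{prop:iid}
All $T_i$, and hence all $\e{k}$, are almost surely finite. The blocks $\beta_i:=(\zeta_{T_{i-1}+1},\dots,\zeta_{T_i})$, $i\geq1$, are i.i.d.\ with values in $\mathcal W$. We have $\xi(t)>0$ and
\begin{equation}\label{eq:blocks}
\P[\beta_1=\omega]=\mu^\omega\quad(\omega\in\mathcal W),\qquad\quad \P[T_1-T_0>n]\leq z^{N-n}/\xi(t).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:key}, for each $j$ the probability of staying in $G^+$ from time $j$ on without having a good time is $0$. So Lemma \ref{lem:decay} yields $T_0<\infty$ almost surely. In particular there is a history of type $t=te_0$, whence $\xi(t)>0$. A path from $t$ which avoids $G_0$ stays in $G^+$, so
$$
\Q_t[\text{no regeneration time}\leq n]\leq a_n/\xi(t)\leq z^{N-n}/\xi(t).
$$

Suppose that $T_i<\infty$ almost surely. By Lemma \ref{lem:split}, the values of $T_i$ and of the path up to $T_i$ partition the sample space, up to a null set, into histories of type $t$. On each of them $\beta_1,\dots,\beta_i$ are constant, and $\beta_{i+1}$ is the first block of a path with conditional law $\Q_t$. By induction, all $T_i$ are finite and the blocks are i.i.d.\ with the stated tail.

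Finally, let $\omega\in\mathcal W$. A path from $t$ avoids $G_0$ and has first block $\omega$ if and only if it begins with the steps $\omega$ and afterwards never goes below the level it has then reached. Indeed, under the latter condition its exit times up to $|\omega|$ depend on $\omega$ only. The point reached at time $|\omega|$ ends in $te_0$, so by (N2) this event has $\P_t$-probability $\mu^\omega\xi(t)$. Dividing by $\xi(t)$ gives $\P[\beta_1=\omega]=\mu^\omega$.
\end{proof}

\section{The Rate of Escape w.r.t.\ $\ell$}
\label{sec:drift}

For $i\geq1$ put
$$
D_i:=T_i-T_{i-1}=|\beta_i|,\qquad L_i:=\ell(X_{T_i})-\ell(X_{T_{i-1}}).
$$
Since every $X_{T_i}$ ends in $e_0$, the number $L_i$ is the weight of the word which extends $[X_{T_{i-1}}]$ to $[X_{T_i}]$. By (N2), $L_i=L(\beta_i)$ for a function $L:\mathcal W\to[0,\infty)$ which does not depend on $\mu$. By Lemma \ref{lem:growth}, $L_i\leq C_1D_i^{\kappa+1}$. So the pairs $(D_i,L_i)$ are i.i.d.\ and have moments of all orders. Set
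$$
\lambda:=\E[L_1]/\E[D_1],\qquad Z_i:=L_i-\lambda D_i,\qquad \mathbf t(n):=\#\{i\geq1:T_i\leq n\}.
$$
Then $\E[Z_1]=0$, and $\mathbf t(n)/n\to1/\E[D_1]$ almost surely because $T_i/i\to\E[D_1]$.

\begin{lemma}\label{lem:approx}
Almost surely, $\ \ell(X_n)-n\lambda=\sum_{i=1}^{\mathbf t(n)}Z_i+O\bigl((\log n)^{\kappa+1}\bigr)$.
\end{lemma}
\begin{proof}
For $n\geq T_0$ the error term equals
$$
\bigl(\ell(X_{T_0})-\lambda T_0\bigr)+\bigl(\ell(X_n)-\ell(X_{T_{\mathbf t(n)}})\bigr)-\lambda\bigl(n-T_{\mathbf t(n)}\bigr).
$$
The first bracket does not depend on $n$. By Lemma \ref{lem:growth}, the rest has modulus at most $(C_1+\lambda)D_{\mathbf t(n)+1}^{\kappa+1}$. Now $\mathbf t(n)\leq n$, and $D_i=O(\log i)$ almost surely by (\ref{eq:blocks}) and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Lemma \ref{lem:approx} and the strong law of large numbers give $\ell(X_n)/n\to\lambda$ almost surely. This is the first formula for $\lambda_\ell$.

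By Lemma \ref{lem:split}, $(\W_k,\inc{k})_{k\in\N}$ is a time-homogeneous Markov chain on the countable set of values which it takes with positive probability. By Proposition \ref{prop:iid} it visits $s_0$ infinitely often, so $s_0$ is reached almost surely from every state. The return time to $s_0$ is at most $D_1$, hence integrable. Such a chain has a unique invariant probability measure $\pi$, and $\pi$ is proportional to the expected numbers of visits during one excursion from $s_0$. (Apply \citet[Section 1.7]{norris} to the class of $s_0$; any other state is transient.) Summing $\ell([X_{\e{k}}])-\ell([X_{\e{k-1}}])$ and $\inc{k}$ over the excursion $T_0<\e{k}\leq T_1$ gives $L_1$ and $D_1$. So the $\pi$-means of these two functions are finite and have ratio $\E[L_1]/\E[D_1]$. This is the second formula.

If $\ell$ is degenerate, then $L_1=0$ and $\lambda_\ell=0$. For the converse, recall from (\ref{eq:blocks}) that every block in $\mathcal W$ has positive probability. The one-step block $(t)$ has weight $\ell(e_0t)$, which settles case (II). In case (I), take any $x\in X\setminus\{e_0\}$ and $y\in Y\setminus\{e_0\}$. Writing $x$ and $y$ as words over $S_0$ turns $yt^{-1}xtt$ into a block of weight $\ell(yt^{-1}xte_0t)$. If $\ell$ is non-degenerate, this is positive for some choice of $x$ and $y$.
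\end{proof}

\section{The Central Limit Theorem}
\label{sec:clt}

We use Anscombe's theorem; see \citet[Theorem 1.3.1]{gut}. It states that if the $Z_i$ are i.i.d., centred and square integrable, and if random indices $\nu_n$ satisfy $\nu_n/n\to\gamma$ in probability for a constant $\gamma\in(0,\infty)$, then $n^{-1/2}\sum_{i\leq\nu_n}Z_i$ converges in law to $N(0,\gamma\,\E[Z_1^2])$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Take $\nu_n=\mathbf t(n)$. Lemma \ref{lem:approx} then gives the convergence, with $\sigma^2=\E[Z_1^2]/\E[D_1]$.

Suppose that $\sigma^2=0$, so that $L(\omega)=\lambda_\ell|\omega|$ for all $\omega\in\mathcal W$. Choose $r\geq1$ and $s_1,\dots,s_r\in S_0$ with product $e_0$. The blocks $(t)$ and $(s_1,\dots,s_r,t,t)$ give $\ell(e_0t)=\lambda_\ell$ and $2\ell(e_0t)=(r+2)\lambda_\ell$. Hence $\lambda_\ell=0$, and $\ell$ is degenerate.
\end{proof}

\section{Analyticity of $\lambda_\ell$ and $\sigma^2$}
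\label{sec:analytic}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
For integers $j,k\geq0$ consider the power series
$$
F_{jk}(x):=\sum_{\omega\in\mathcal W}L(\omega)^j\,|\omega|^k\,x_{\omega_1}\cdots x_{\omega_{|\omega|}},\qquad x=(x_s)_{s\in S}\in\mathbb C^S.
$$
Its coefficients are non-negative and do not depend on $\mu$. Fix $\mu$ in case (I) or (II), take $z$ from Proposition \ref{prop:key}, and let $1<R<z$. By (\ref{eq:blocks}) and $L_1\leq C_1D_1^{\kappa+1}$,
$$
F_{jk}(R\mu)=\E\bigl[L_1^j\,D_1^k\,R^{D_1}\bigr]<\infty.
$$
So $F_{jk}$ is holomorphic on the polydisc $\{x:|x_s|<R\mu(s)\text{ for all }s\}$, which contains $\mu$. For every step distribution on $S$ near $\mu$, (\ref{eq:blocks}) shows that the value of $F_{jk}$ is the corresponding moment $\E[L_1^jD_1^k]$. At these points we thus have $F_{01}\geq1$ and
$$
\lambda_\ell=\frac{F_{10}}{F_{01}},\qquad
\sigma^2=\frac{F_{20}-2\lambda_\ell F_{11}+\lambda_\ell^2F_{02}}{F_{01}}.
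$$
Since $\mu$ is a polynomial in $(\mu_0,\alpha,p)$, both functions are real-analytic.
\end{proof}

\end{document}
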